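\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\AAA}{\mathcal A}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

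\begin{document}

\title[Theta series and the Oda-Hamahata conjecture]{Theta series, Siegel modular varieties, and the Oda-Hamahata conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Oda-Hamahata conjecture predicts a correspondence between the product of the conjugates of an elliptic curve over a totally real field and a Hilbert modular variety. Logan verified it for nine isogeny classes over four real quadratic fields. We prove it for every curve with $j=0$ over every real quadratic field. For rational $a,b$ we also prove it for $y^2=x^3+ax$ over every real quadratic field and for $y^2=x^3+b$ over every totally real cubic field. In these cases, and for all quadratic twists of Logan's curves, the correspondence is defined over $\Q$. The main step shows that every holomorphic $3$-form on the moduli space of abelian threefolds of level $3$ is induced by an algebraic cycle from the cube of an elliptic curve.
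\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve over $\Q$ of conductor $N$ is modular in two senses: it has the $L$-function of a newform, and it is dominated by $X_0(N)$. Faltings's isogeny theorem leads from the first property to the second. Over a totally real field of degree $d>1$ the first property is often known, for instance whenever $d=2$ \cite{FLS}. The analogue of the second calls for an algebraic cycle of codimension $d$, which no general theorem provides.

Logan \cite[Theorem 1.2]{logan} constructed such cycles, over $\bar\Q$ in general, for the isogeny classes with LMFDB labels
\begin{equation}\label{eq:list}
\begin{gathered}
\text{2.2.5.1-31.1-a,\quad 2.2.5.1-55.1-a,\quad 2.2.5.1-80.1-a,}\\
\text{2.2.8.1-9.1-a,\quad 2.2.8.1-17.1-a,\quad 2.2.8.1-32.1-a,}\\
\text{2.2.13.1-9.1-a,\quad 2.2.17.1-4.1-a,\quad 2.2.17.1-8.3-a}
\end{gathered}
\end{equation}
and their conjugates. In each case the Hilbert modular surface has geometric genus $1$. Our aim is to obtain cycles over every totally real field of degree $2$ or $3$, with no bound on the level or the genus, and to define them over $\Q$. We give the result first; the definitions follow it.

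\begin{thm}\label{thm:main}
Let $K$ be a totally real field. Let $E/K$ be an elliptic curve that is $K$-isogenous to a quadratic twist, possibly trivial, of a curve $E'$ of one of the following kinds.
\begin{enumerate}
\item $K$ is any real quadratic field and $E'$ is $y^2=x^3+b$, with $b\in K^\times$ arbitrary.
\item $K$ is any real quadratic field and $E'$ is $y^2=x^3+ax$, where one of $\pm N_{K/\Q}(a)$ is a square.
\item $K$ is any totally real cubic field and $E'$ is $y^2=x^3+b$, where $N_{K/\Q}(b)$ is a cube.
\item $E'$ or its conjugate lies in one of the classes \eqref{eq:list}.
\item $K$ is real quadratic of narrow class number $1$, and the Hilbert modular surface whose level is the conductor of $E'$ has geometric genus $1$ and is not of general type.
\end{enumerate}
Let $I$ be the conductor of $E$. Then there is a correspondence defined over $\Q$ from the Kummer variety $\Kum(E)$ to the Hilbert modular variety $X_{I,K}$ that is injective on the transcendental part of the middle cohomology of $\Kum(E)$.
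\end{thm}

The conditions in (2) and (3) hold whenever $a,b\in\Q^\times$. Part (4) takes Logan's theorem as input, extends it to all twists, and settles the questions about fields of definition that remain in \cite{logan}. Part (5) includes level $(2)$ over $\Q(\sqrt{13})$, which is left open there.

\begin{defn}
Let $K$ be totally real of degree $d$, let $I\subseteq\OO_K$ be a nonzero ideal, and let $\HH$ be the upper half-plane. Let $U_0(I)\subseteq\GL_2(\hat\OO_K)$ consist of the matrices that are upper triangular modulo $I$. We write $X_{I,K}$ for a smooth projective variety over $\Q$ birational to the canonical model of
$$\GL_2^+(K)\backslash\HH^d\times\GL_2(\A_{K,f})/U_0(I).$$
Its geometric components are indexed by the narrow class group. Its holomorphic $d$-forms are the forms $\omega_f$ attached to cusp forms $f$ of parallel weight $2$ and level $I$.
\end{defn}

\begin{defn}
Let $D$ be the discriminant of $K$, let $\rho_1,\dots,\rho_d$ be its real embeddings, and let $E/K$ be given by $y^2=P(x)$. Put $A_E=\prod_iE^{\rho_i}$. Let $\Kum(E)$ be a smooth projective model over $\Q$ of
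$$y^2=D\cdot N_{K/\Q}(P(x)),\qquad x\in\operatorname{Res}_{K/\Q}\A^1.$$
Over $\C$ it is birational to the quotient of $A_E$ by the even sign changes. Its \emph{transcendental part} $T_E$ is the smallest rational Hodge substructure of $H^d(\Kum(E),\Q)$ whose complexification contains the line $H^{d,0}$.
\end{defn}

The Hodge structure $T_E$ is irreducible. For $d=2$ it is the rational transcendental lattice of the Kummer surface. In case (3) it has rank $2$. The rest of $\bigotimes_iH^1(E^{\rho_i})$ is then supported on divisors, and we discard it just as one discards divisor classes when $d=2$. By a correspondence we mean an algebraic cycle of codimension $d$ on the product.

\begin{conj}[Oda-Hamahata; see \cite{oda,hamahata,logan}]\label{conj:oh}
For every elliptic curve $E/K$ of conductor $I$, some correspondence from $\Kum(E)$ to $X_{I,K}$ is injective on $T_E$.
\end{conj}

\begin{remark}
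In \cite{logan} the conjecture is stated for the connected variety $H_{I,K}$ attached to $\Gamma_0(I)\subseteq\SL_2(\OO_K)$. This is birational to $X_{I,K}$ when the narrow class number is $1$. In general all the components are needed: Proposition~\ref{prop:counter} shows that the connected version is false over $\Q(\sqrt7)$.
\end{remark}

\begin{remark}
The curves in (1)--(3) have complex multiplication and so are $\Q$-curves. According to \cite[Section 1]{logan}, experts regard the conjecture as known for $\Q$-curves, although no proof is in print. The sketch given there maps a power of $J_1(N)$ onto $A_E$, but it constructs no cycle involving the Hilbert modular variety. Base change matches the Galois representations, and realizing this match by a cycle is the problem to be solved. We know no way to complete the sketch, and we do not use it.

The recently announced Hodge conjecture for CM abelian varieties and for products of K3 surfaces \cite{openai} does not give (1)--(3) either. One would first have to link $X_{I,K}$ to such a variety by a cycle. We do not use these results.
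\end{remark}

We do not compute equations for Hilbert modular varieties. All those of dimension $g$ map to Siegel modular varieties of genus $g$, which carry holomorphic $g$-forms given by binary theta series. In Section~\ref{sec:general} we show that a cycle inducing one such form yields cycles for infinitely many Hilbert newforms over all fields of degree $g$. Moving one cycle by the rational symplectic group is a device familiar from Nori's work on the Ceresa cycle \cite{nori}. Section~\ref{sec:verify} descends the cycles to $\Q$.

Section~\ref{sec:ex} constructs the two initial cycles. In genus $2$ we use a map to the Fermat quartic surface; the connection between that surface and forms of weight $(3,1)$ was studied in \cite{vgn,oy}. In genus $3$ we use K3 surfaces of Artebani and Sarti \cite{as} to show that the Siegel variety of level $3$ is stably birational to a ball quotient. Similar coincidences appear in \cite{hw,kondo}. On the ball quotient we express the $3$-form in terms of $1$-forms. That step is modelled on the work of Bergeron, Millson, and M{\oe}glin on compact quotients \cite{bmm}, but it uses only the residual spectrum and needs no endoscopic classification. Section~\ref{sec:small} proves (4) and (5).

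Theorem~\ref{thm:main} involves only finitely many $j$-invariants, and Conjecture~\ref{conj:oh} remains open in general.

\section{General approach to constructing a correspondence}\label{sec:general}

\begin{notation}
In this section varieties are over $\C$. Let $k\subset\C$ be $\Q(i)$ or $\Q(\sqrt{-3})$, let $\OO$ be its maximal order, and let $E_k=\C/\OO$, with invariant differential $du$. Let $U$ be the group of elements of norm $1$ in $\hat\OO$. Put $e(z)=\exp(2\pi iz)$.
\end{notation}

\subsection{Forms that come from an abelian variety}

\begin{defn}
Let $A$ be an abelian variety of dimension $p$ and let $\omega_A$ span $H^{p,0}(A)$. A holomorphic $p$-form on a smooth projective variety $Y$ \emph{comes from $A$} if it equals $Z_*\omega_A$ for some $Z\in\mathrm{CH}^p(A\times Y)\otimes\C$.
\end{defn}

Such forms make up a vector space that depends only on the isogeny class of $A$. By composition of correspondences, they are preserved by pullback along rational maps and by trace along dominant generically finite rational maps. Every holomorphic $p$-form on a power of $E_k$ comes from $E_k^p$, being a combination of pullbacks by coordinate projections.

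\begin{lemma}\label{lem:cancel}
Let $\omega$ be a holomorphic $p$-form on $Y$. If the form $\omega\wedge du$ on $Y\times E_k$ comes from $E_k^{p+1}$, then $\omega$ comes from $E_k^p$.
\end{lemma}

\begin{proof}
Regard the given cycle on $E_k^{p+1}\times Y\times E_k$ as a correspondence from $E_k^{p+2}$ to $Y$. It takes $du_1\wedge\dots\wedge du_{p+1}\wedge d\bar u_{p+2}$ to a nonzero multiple of $\omega$. Since $E_k^2$ has Picard number $4$, the class $du_{p+1}\wedge d\bar u_{p+2}$ is a complex combination of divisor classes. Taking the exterior product with it is therefore induced by a correspondence from $E_k^p$ to $E_k^{p+2}$.
\end{proof}

We use the same language for a form on a Hermitian symmetric domain that is invariant under a congruence subgroup and extends to a smooth projective model of the quotient. The choice of subgroup does not matter. For an irreducible domain, every invariant holomorphic form of degree less than the dimension extends \cite{pomm}.

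\begin{lemma}\label{lem:hecke}
Let $K$ be a product of totally real fields and let $\dim A=[K:\Q]$. Consider the adelic cusp forms $f$ of parallel weight $2$ and arbitrary level for which $\omega_f$ comes from $A$. They form a $\GL_2(\A_{K,f})$-module, which is stable under multiplication by $\delta\circ\det$ for every Hecke character $\delta$ of finite order.
\end{lemma}

\begin{proof}
The group acts by isomorphisms between varieties of the tower, and $\delta\circ\det$ is constant on connected components.
\end{proof}

In particular, if a linear combination of Hecke eigenforms with distinct eigensystems comes from $A$, then so does the newform belonging to each nonzero term. If a newform comes from $A$, so do the newforms of all its twists.

\subsection{Theta series and their restrictions}
Let $\HH_g$ be the Siegel half-space of genus $g\ge2$. For a function $\varphi$ on $\OO^g$ that is periodic modulo some integer, put
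\begin{equation}\label{eq:theta}
\vartheta_\varphi(\tau)=\sum_{x\in\OO^g}\varphi(x)\,e(\bar x^t\tau x)\,(d\tau\,x)_1\wedge\dots\wedge(d\tau\,x)_g .
\end{equation}
This is a theta series of a binary quadratic form with the pluriharmonic coefficient $x^{\otimes g}$. It therefore has weight $\Sym^g\otimes\det$ for a congruence subgroup \cite{freitag}. The wedge products in \eqref{eq:theta} span a constituent of $\Omega^g$ of that weight, so $\vartheta_\varphi$ is an invariant holomorphic $g$-form. We say that $\varphi$ \emph{has character} $\chi\colon U\to\C^\times$ if $\varphi(u,0,\dots,0)=\chi(u)$ for all $u\in U$.

\begin{defn}
Let $K$ be a product of totally real fields and let $L=K\otimes k$. A Hecke character $\psi$ of $L$ has \emph{norm type} if there is a character $\varepsilon_\psi$ of $\hat\OO_L^\times$ such that
$$\psi((x))=\varepsilon_\psi(x)N_{L/k}(x)$$
for $x\in\OO_L$ prime to the conductor. We write $f_\psi$ for the cuspidal newform of parallel weight $2$ induced from $\psi$. If $K$ has several factors, this is the external product of the newforms for the factors.
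\end{defn}

Distinct characters of norm type give distinct newforms, since conjugation over a factor of $K$ changes the infinity type. We embed $U$ diagonally in $\hat\OO_L^\times$.

\begin{prop}\label{prop:restrict}
Suppose that $\varphi$ has character $\chi$ and that $\vartheta_\varphi$ comes from $E_k^g$. Let $K$ be any product of totally real fields with $[K:\Q]=g$, and let $\psi$ be of norm type with $\varepsilon_\psi|_U=\chi$. Then $\omega_{f_\psi}$ comes from $E_k^g$.
\end{prop}

\begin{proof}
Choose a $\Z$-basis $w_1=1,w_2,\dots,w_g$ of $\OO_K$. It identifies $\OO^g$ with the order $\OO\otimes\OO_K$ of $L$. Let $M>1$ be divisible by the period of $\varphi$, the conductor of $\psi$, and the index of this order in $\OO_L$. By compactness of $\prod_{p\mid M}\OO_p$, there is a power $N$ of $M$ such that every $x\in\OO$ with $x\bar x\equiv1\bmod N$ is congruent modulo $M$ to an element of $U$. Put
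$$S=\{x\in\OO^g: x_1\bar x_1\equiv1\bmod N,\quad x_j\equiv0\bmod M\text{ for }j>1\}.$$

We first cut $\varphi$ down to $S$. Given the condition on $x_1$, the condition on $x_j$ says that $\bar x_1x_j/M$ is integral. This is equivalent to
$$x_j\bar x_j\equiv0\bmod M^2,\qquad\Tr_{k/\Q}(\bar x_1x_j)\equiv0\bmod M.$$
Hence the indicator function $1_S$ is a finite linear combination of functions $e(\bar x^tBx)$ with $B$ rational and symmetric. So $\vartheta_{\varphi1_S}$ is a combination of translates $\vartheta_\varphi(\tau+B)$, and it comes from $E_k^g$.

Let $\Omega=(\rho_i(w_j))$. Pull back by the modular embedding $\HH^g\to\HH_g$, $z\mapsto\Omega^t\diag(z)\Omega$, and divide by $\det\Omega$. We find that
\begin{equation}\label{eq:pullback}
\sum_{x\in S}\varphi(x)N_{L/k}(x)\,e\Bigl(\sum_i\rho_i(x\bar x)z_i\Bigr)\,dz_1\wedge\dots\wedge dz_g
\end{equation}
comes from $E_k^g$. Every element of $S$ is congruent modulo $M$ to an element of $U$, so $\varphi=\varepsilon_\psi$ on $S$. Extended by zero, $\varphi1_S$ is a function on $\OO_L/MN$ supported on the units. Expand it as $\sum_\varepsilon c(\varepsilon)\varepsilon$ in characters of $(\OO_L/MN)^\times$. Then $c(\varepsilon_\psi)$ is the proportion of units represented by $S$, which is nonzero.

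Now average \eqref{eq:pullback} over the substitutions $z_i\mapsto\rho_i(\epsilon)z_i$ for totally positive units $\epsilon\in\OO_K$. These act on it through a finite quotient. Up to a positive constant, the Fourier coefficient of the average at a totally positive $\nu\in\OO_K$ is
\begin{equation}\label{eq:coefficient}
\sum_\varepsilon c(\varepsilon)\sum_{(x):\ (x\bar x)=(\nu)}\varepsilon(x)N_{L/k}(x).
\end{equation}
Here $(x)$ runs over principal ideals of $\OO_L$ prime to $M$, and $\varepsilon$ over the characters for which $\varepsilon N_{L/k}$ is trivial on $\OO_L^\times$. These are exactly the $\varepsilon_{\psi'}$ for $\psi'$ of norm type and modulus $MN$.

Let $f^M_{\psi'}$ be the eigenform obtained from $f_{\psi'}$ by deleting the coefficients at ideals not prime to $M$, and consider the adelic form
$$F=\sum_{\psi'}c(\varepsilon_{\psi'})f^M_{\psi'}.$$
The $\psi'$ with a given $\varepsilon_{\psi'}$ differ by characters of the class group of $L$. Thus only principal ideals of $L$ contribute to $F$, and its coefficients are supported on the trivial narrow class of $K$. Each component of the Hilbert modular variety carries the coefficients of one narrow class. So $F$ vanishes on all components but one, and on that one its coefficients are a constant multiple of \eqref{eq:coefficient}. Therefore $\omega_F$ comes from $E_k^g$. Since $c(\varepsilon_\psi)\ne0$, Lemma~\ref{lem:hecke} completes the proof.
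\end{proof}

\section{Verification of modularity}\label{sec:verify}

We now pass from a cycle with complex coefficients over $\C$ to the statement of Theorem~\ref{thm:main}. Let $E/K$ be modular, with newform $f$ and conductor $I$. Let $T_f$ be the smallest rational Hodge substructure of $H^d(X_{I,K},\Q)$ whose complexification contains $\omega_f$. Let $W_\ell$ be the tensor induction of $H^1(E_{\bar K},\Q_\ell)$ to $\Gal(\bar\Q/\Q)$; it is semisimple by Faltings's theorem. We use two known results.
\begin{enumerate}
\item[(a)] The $f$-part of the middle intersection cohomology of the Baily-Borel compactification has semisimplification $W_\ell$ \cite{bl}. This $f$-part contains $T_f\otimes\Q_\ell$.
\item[(b)] The Hodge and Tate conjectures hold for products of elliptic curves over number fields; see \cite{kahn}.
\end{enumerate}

\begin{prop}\label{prop:descent}
Suppose that $\omega_f$ comes from $A_E$. Then the conclusion of Theorem~\ref{thm:main} holds for every curve $K$-isogenous to a quadratic twist of $E$.
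\end{prop}

\begin{proof}
By Lemma~\ref{lem:hecke} the hypothesis is preserved by twisting and isogeny, so we need only treat $E$. Write $X=X_{I,K}$ and $Y=\Kum(E)$. The quotient map $A_E\dashrightarrow Y$ identifies $T_E$ with a summand of $\bigotimes H^1(E^{\rho_i})$, by correspondences in both directions.

The projector from $H^{d,0}(X)$ onto $\C\omega_f$ is a rational combination of Hecke correspondences. Composing it with a suitable component of the given cycle, we obtain a cycle with rational coefficients that maps $H^{d,0}(Y)$ onto $\C\omega_f$. This cycle maps $T_E$ isomorphically onto $T_f$.

Let $R$ be the space of Hodge homomorphisms $H^d(Y,\Q)\to T_f$. They all kill the complement of $T_E$, which has no part of type $(d,0)$. By the previous paragraph and (b), all elements of $R$ are induced by cycles. By specialization we may take these cycles over $\bar\Q$.

The group $\Gal(\bar\Q/\Q)$ acts through a finite quotient on the space of maps $H^d(Y,\Q)\to H^d(X,\Q)$ induced by cycles. Within this space, the nonzero elements of $R$ are exactly the maps of rank $\dim T_E$ that take $H^{d,0}(Y)$ onto $\C\omega_f$. Both lines are defined over $\Q$, so $R$ is Galois stable. The common kernel and image of its nonzero elements are then Galois stable in $\ell$-adic cohomology. This makes $T_{E,\ell}=T_E\otimes\Q_\ell$ and $T_{f,\ell}=T_f\otimes\Q_\ell$ into Galois representations, which are isomorphic on an open subgroup. By (b), $R\otimes\Q_\ell$ is the space of all maps $T_{E,\ell}\to T_{f,\ell}$ that commute with some open subgroup.

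It now suffices to show that $T_{E,\ell}\cong T_{f,\ell}$ for the full Galois group. For then $R\otimes\Q_\ell$, and hence $R$, has a nonzero invariant. The sum of the conjugates of a cycle representing that invariant is the required correspondence.

Classes of degree $1$ anticommute. Hence the subspace $\bigotimes H^1(E^{\rho_i})$ of the cohomology of $\operatorname{Res}_{K/\Q}E$ is $W_\ell$ twisted by the sign of the permutation action on the $\rho_i$. This sign is the character of $\Q(\sqrt D)$, and the factor $D$ in the equation of $Y$ cancels it. Therefore $W_\ell\cong T_{E,\ell}\oplus W'$, where $W'$ is the realization of a Hodge structure with no part of type $(d,0)$. By (b), the two summands have no common constituent on any open subgroup. The representation $T_{f,\ell}$ is semisimple, since it is so on an open subgroup. By (a) it embeds in $W_\ell$, and its image must be $T_{E,\ell}$.
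\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Summary}
Proposition~\ref{prop:restrict} needs one theta series as a starting point. We provide two.

\begin{thm}\label{thm:seeds}
In each of the following cases there is a function $\varphi$ with character $\chi$ such that $\vartheta_\varphi$ comes from $E_k^g$.
\begin{enumerate}
\item[(i)] $k=\Q(i)$, $g=2$, and $\chi$ is the nontrivial character of $(\OO/2)^\times$.
\item[(ii)] $k=\Q(\sqrt{-3})$, $g=3$, and $\chi$ is the nontrivial character of $(\OO/\sqrt{-3})^\times$.
\end{enumerate}
\end{thm}

The proofs occupy Sections~\ref{sec:genus2} and~\ref{sec:genus3}. We first draw the consequences. For a quadratic field, the spare dimension in (ii) removes every condition on the character.

\begin{cor}\label{cor:all}
Let $K$ be real quadratic and let $k=\Q(\sqrt{-3})$. For every Hecke character $\psi$ of $Kk$ of norm type, $\omega_{f_\psi}$ comes from $E_k^2$.
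\end{cor}

\begin{proof}
Extend the character $\chi\varepsilon_\psi^{-1}$ of $U$ to a character $\varepsilon'$ of $\hat\OO^\times$. For $\zeta\in\OO^\times$ we have $\varepsilon'(\zeta)=\zeta^3\zeta^2=\zeta^{-1}$. So $\psi'((x))=\varepsilon'(x)x$ defines a Hecke character of $k$. Apply Proposition~\ref{prop:restrict} to the algebra $K\times\Q$ and the pair $(\psi,\psi')$. It shows that $\omega_{f_\psi}\wedge\omega_{f_{\psi'}}$, a form on the product of a Hilbert modular surface and a modular curve $C$, comes from $E_k^3$.

By \cite{shimura}, $\omega_{f_{\psi'}}$ is a combination of pullbacks of $du$ under maps $C\to E_k$. It is not orthogonal to itself, so its trace along one of these maps is nonzero. Taking that trace shows that $\omega_{f_\psi}\wedge du$ comes from $E_k^3$. Now apply Lemma~\ref{lem:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (1)--(3)]
By Deuring's theorem the newform of $E'$ is $f_\psi$ for some $\psi$ of norm type, and $A_{E'}$ is isogenous to $E_k^d$. By Proposition~\ref{prop:descent} it is enough to show that $\omega_{f_\psi}$ comes from $E_k^d$. In case (1) this is Corollary~\ref{cor:all}. In cases (2) and (3) it follows from Proposition~\ref{prop:restrict} and Theorem~\ref{thm:seeds} once we check that $\varepsilon_\psi|_U=\chi$.

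Let $\psi_0$ be the Hecke character of $k$ attached to $y^2=x^3-x$ in case (2), and to $y^2=x^3+16$ in case (3). Then $\varepsilon_{\psi_0}(x)$ is the unit $\zeta$ with $\zeta x\equiv1$ modulo $(1+i)^3$, respectively modulo $3$. Thus $\varepsilon_{\psi_0}^d=\chi$. The character $\psi$ differs from $\psi_0\circ N_{L/k}$ by the Kummer character of $(-a)^{1/4}$, respectively $(b/16)^{1/6}$. On the ideles of $k$ this restricts to the Kummer character of $N_{K/\Q}(a)^{1/4}$, respectively $N_{K/\Q}(b/16)^{1/6}$. By our hypotheses and the identity $-4=(1+i)^4$, that is the character of $k(\sqrt c)/k$ for some $c\in\Q^\times$. It factors through the norm to $\Q$, so it is trivial on $U$.
\end{proof}

\subsection{Level $(4,8)$ in genus $2$}\label{sec:genus2}
For a characteristic $m=(m',m'')\in\{0,1\}^4$, put
$$\theta_m(u,\tau)=\sum_{n\in\Z^2+m'/2}e\bigl(\tfrac12n^t\tau n+n^t(u+m''/2)\bigr).$$
Among Riemann's relations between the even theta constants \cite{igusa} is
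$$\theta_{0100}^4+\theta_{1111}^4=\theta_{1100}^4+\theta_{0110}^4 .$$
These four constants therefore define a rational map from the Siegel threefold of level $(4,8)$ to the Fermat quartic surface. On the diagonal matrices $\theta_{1111}$ vanishes and the image is a curve. Since $\theta_{1111}$ is not identically zero, the map is dominant. Let $\omega\ne0$ be the pullback of the holomorphic $2$-form of the quartic.

The Fermat quartic is dominated by a product of two Fermat quartic curves \cite{sk}, whose Jacobians are isogenous to $E_k^3$ with $k=\Q(i)$. Hence $\omega$ comes from $E_k^2$. It remains to recognize $\omega$ as a theta series.

Let $\ell_a,\ell_b$ be the gradients at $u=0$ of the odd theta functions with $a=1010$ and $b=1011$. Identify $\Sym^2\C^2$ with the constant $2$-forms on $\HH_2$ by $x^2\mapsto(d\tau\,x)_1\wedge(d\tau\,x)_2$. Then the product $\ell_a\ell_b$ is a holomorphic $2$-form, invariant under a congruence subgroup.

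\begin{prop}\label{prop:fermat}
The form $\omega$ is a constant multiple of $\ell_a\ell_b$.
\end{prop}

\begin{proof}
Let $m,n$ be two of the four even characteristics above, and let $\tau$ be general. Adding $0001$ to any of $m,n,a,b$ gives an odd characteristic. So the four functions $\theta_m^2,\theta_n^2,\theta_a^2,\theta_b^2$ of $u$ vanish at a common half-period. They lie in the space of second-order theta functions, which has dimension $4$ and no base point, and hence they are linearly dependent. As $\theta_a^2$ and $\theta_b^2$ are independent and vanish at $0$, the relation has the form
$$\frac{\theta_m(u)^2}{\theta_m(0)^2}-\frac{\theta_n(u)^2}{\theta_n(0)^2}=\alpha\,\theta_a(u)^2+\beta\,\theta_b(u)^2.$$
Compare quadratic terms and apply the heat equation. We find that $d\log(\theta_m(0)/\theta_n(0))$ is a combination of $\ell_a^t\,d\tau\,\ell_a$ and $\ell_b^t\,d\tau\,\ell_b$. Thus $\omega$ is pointwise proportional to the wedge product of these two $1$-forms. That product is proportional to $\ell_a\ell_b$: by covariance we may check this on the standard basis vectors, where both are multiples of $d\tau_{11}\wedge d\tau_{22}$.

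The theta divisor of a principally polarized abelian surface has no point of multiplicity greater than $2$. So the gradient of an odd theta function never vanishes, and $\ell_a\ell_b$ has no zeros on $\HH_2$. The ratio $\omega/(\ell_a\ell_b)$ is then a holomorphic modular function, and it is constant by Koecher's principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seeds}(i)]
For $m\in\Z^2$ with $m_2$ even, put $\varphi_a(m)=\left(\frac{-4}{m_1}\right)$ and $\varphi_b(m)=(-1)^{m_2/2}\varphi_a(m)$. Let both be $0$ when $m_2$ is odd. Up to constants, $\ell_a=\sum\varphi_a(m)\,m\,e(m^t\tau m/8)$, and likewise for $b$. For $x\in\OO^2$ write $(1+i)x=m+in$ with $m,n\in\Z^2$, and put $\varphi(x)=\varphi_a(m)\varphi_b(n)$.

Since $\varphi_a$ and $\varphi_b$ are odd, only the cross term of $(m+in)^2\in\Sym^2\C^2$ contributes to \eqref{eq:theta}. Thus $\vartheta_\varphi(\tau/4)$ is a nonzero multiple of $\ell_a\ell_b$. By Proposition~\ref{prop:fermat}, $\vartheta_\varphi$ comes from $E_k^2$. Finally, for $r+s$ odd we have $\varphi(r+is,0)=\left(\frac{-4}{r^2-s^2}\right)=(-1)^s=\chi(r+is)$.
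\end{proof}

\subsection{Level $3$ in genus $3$}\label{sec:genus3}
In this section $k=\Q(\sqrt{-3})$. Let $\AAA_3(3)$ be the quotient of $\HH_3$ by the principal congruence subgroup of level $3$.

\begin{thm}\label{thm:a33}
Every holomorphic $3$-form on $\AAA_3(3)$ comes from $E_k^3$.
\end{thm}

This implies Theorem~\ref{thm:seeds}(ii). Indeed, let $\varphi(x)\in\{0,1,-1\}$ be congruent to $x_1$ modulo $\sqrt{-3}$. Then $\varphi$ has character $\chi$. Moreover $\vartheta_\varphi(\tau/3)$ is a combination of theta series of the even lattice $A_2$ with characteristics in its dual, and so it has level $3$.

We begin by replacing $\AAA_3(3)$ with a ball quotient. Let $C\colon F(x,y,z)=0$ be a smooth plane quartic and let $l(x,y,z)=0$ be a line transverse to it. The surface
$$S\colon\quad l(x,y,z)\,w^3=F(x,y,z)$$
is a smooth quartic. The group $\mu_3$ acts on $w$, nontrivially on $H^{2,0}(S)$, with fixed locus the union of $C$ and a point. This is the family $X_{1,1}$ of \cite[Section 4]{as}.

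Put $\Lambda=H^2(S,\Z)$. The fixed locus has Euler characteristic $-3$, so the invariant sublattice has rank $4$ by the Lefschetz formula. Its rational orthogonal complement is, after a change of sign, a Hermitian space $V$ over $k$ of signature $(8,1)$. The period of $S$ lies in the associated $8$-dimensional ball $\B$.

\begin{prop}\label{prop:ball}
There is a congruence subgroup $\Gamma$ of the unitary group of $V$ such that $\Gamma\backslash\B$ is birational to $\AAA_3(3)\times\mathbb P^2$.
\end{prop}

\begin{proof}
Equivariant cohomology gives isomorphisms
\begin{equation}\label{eq:smith}
H^3(\mu_3,\Lambda)\cong H^5_{\mu_3}(S,\Z)\cong H^5_{\mu_3}(S^{\mu_3},\Z)\cong H^1(C,\F_3),
\end{equation}
natural for equivariant homeomorphisms. For the first, note that the spectral sequence $H^p(\mu_3,H^q(S,\Z))$ has only one nonzero term of total degree $5$. The differential leaving it vanishes because a fixed point splits off the bottom row. The one entering it vanishes because the class of a fixed point lifts to equivariant cohomology. The second isomorphism holds because the pair $(S/\mu_3,S^{\mu_3})$ has no cohomology above degree $4$. The third is the K\"unneth formula.

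Consider the isometries of $\Lambda$ that commute with $\mu_3$, fix the hyperplane class $h$, and act as $\pm1$ on \eqref{eq:smith}. Let $\Gamma$ be the group they induce on $V$. A unitary automorphism of $\Lambda\cap V$ congruent to $1$ modulo a sufficiently divisible integer extends to such an isometry, by the identity on the invariant sublattice. So $\Gamma$ is a congruence subgroup.

Let $\mathcal P\to\AAA_3(3)$ be the projectivized Hodge bundle. By the Torelli theorem for curves, a dense open subset $\mathcal P^\circ$ classifies triples $(C,l,\pm\alpha)$, with $\alpha$ a symplectic level-$3$ structure on $C$. Fix a base point. Since $\mathcal P^\circ$ is connected, the surface of every triple has a marking by $\Lambda$ compatible with $\mu_3$, $h$, and $\pm\alpha$. We obtain a period map $\mathcal P^\circ\to\Gamma\backslash\B$, which is algebraic by \cite{borel}.

Suppose that two triples have the same image. By the Torelli theorem for K3 surfaces, the resulting Hodge isometry is induced by a unique isomorphism of surfaces. It is linear because it preserves $h$, and equivariant by uniqueness. It therefore identifies the pairs $(C,l)$, and by \eqref{eq:smith} it respects $\pm\alpha$. So the period map is injective. Both sides have dimension $8$, and hence it is birational.
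\end{proof}

Thus smooth projective models of $\AAA_3(3)$ and of $\Gamma\backslash\B$ have the same holomorphic forms. For a neat normal congruence subgroup $\Gamma'\subseteq\Gamma$, let $Y'$ be the smooth toroidal compactification of $\Gamma'\backslash\B$. Its boundary is a disjoint union of abelian varieties isogenous to $E_k^7$. Restriction to the boundary will always mean pullback of differential forms.

\begin{lemma}\label{lem:boundary}
Let $\omega$ be a holomorphic $3$-form on $\AAA_3(3)$. If the corresponding form on $Y'$ restricts to zero on the boundary, then $\omega=0$.
\end{lemma}

\begin{proof}
We use the following facts about a Siegel modular form of highest weight $(\lambda_1,\dots,\lambda_g)\ne0$ for a congruence subgroup \cite{freitag79,weissauer,freitag}. It vanishes if $\lambda_g\le0$. Its nondegenerate Fourier coefficients vanish if $2\lambda_g<g$. Its image under Siegel's operator $\Phi$ has highest weight $(\lambda_1,\dots,\lambda_{g-1})$.

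The bundle $\Omega^3$ on $\HH_3$ has constituents $(4,1,1)$ and $(3,3,0)$. So $\omega$ has weight $(4,1,1)$, and it vanishes if $\Phi$ kills all its translates under $\Sp_6(\Z)$.

We first show that $\Phi^2$ kills them. Consider the family
$$F=z\,c(x,y,z)+t\,Q(x,y,z),\qquad l=z,$$
where $t$ is small and $(c,Q)$ runs over a small polydisc $B$ of general pairs of a cubic and a quartic. After a substitution $t=s^n$ we may give this family any level-$3$ structure and lift its period map to $Y'$. After shrinking $B$, the lift extends over $s=0$.

The surfaces are $z(w^3-c)=tQ$. At $t=0$ they degenerate to a plane and a smooth cubic surface meeting transversely along an elliptic curve. For fixed $(c,Q)$, a small resolution of the twelve nodes of the total space makes the degeneration semistable. The double curve has $H^1\ne0$, so the monodromy has infinite order. Hence $B\times\{0\}$ maps into the boundary of $Y'$. By hypothesis, the pullback of $\omega$ to $B\times\{s\}$ therefore tends to $0$ with $s$.

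The curves degenerate to the stable curve formed by the cubic $c=0$ and a line meeting it in three points $p_1,p_2,p_3$. In a suitable homology basis their period matrix is
$$\tau=\tau^0(c,Q,t)+\frac{\log t}{2\pi i}\begin{pmatrix}0&0&0\\0&2&1\\0&1&2\end{pmatrix},$$
with $\tau^0$ holomorphic. At $t=0$ the entry $\tau_{11}$ is the period of the cubic, and $\tau_{12},\tau_{13}$ are the Abel-Jacobi images of $p_2-p_1$ and $p_3-p_1$. These three functions on $B$ are independent, because any three distinct points of an elliptic curve are collinear in some plane embedding.

Let $\gamma\in\Sp_6(\Z)$ relate this basis to the chosen level structure. As $s\to0$, the only Fourier terms of $\omega|\gamma$ that survive have index $\diag(*,0,0)$. The limit of the pullback to $B\times\{s\}$ is thus
$$\Phi^2(\omega|\gamma)(\tau_{11})\,d\tau_{11}\wedge d\tau_{12}\wedge d\tau_{13}.$$
As the level structure was arbitrary, $\Phi^2(\omega|\gamma)=0$ for every $\gamma$.

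It follows that each $\Phi(\omega|\gamma)$ is a cusp form of genus $2$, level $3$, and weight $(4,1)$. On the diagonal of $\HH_2$, the components of this form and of its $\Sp_4(\Z)$-translates lie in $S_{4-j}(\Gamma(3))\otimes S_{1+j}(\Gamma(3))$ for $0\le j\le3$. These spaces are zero, since $\Gamma(3)\subset\SL_2(\Z)$ has no cusp forms of weight less than $4$. So the form is divisible by Igusa's form $\chi_5$, whose divisor is the orbit of the diagonal with multiplicity one. The quotient has weight $(-1,-4)$ and vanishes. Hence $\Phi(\omega|\gamma)=0$ for all $\gamma$, and $\omega=0$.
\end{proof}

Next we reproduce the boundary values using $1$-forms. Let $G=\mathrm U(V)$. Write $V$ as the sum of a hyperbolic plane and a definite space $V_0$ of dimension $7$. Up to conjugacy $G$ has one proper rational parabolic subgroup, with Levi factor $k^\times\times\mathrm U(V_0)$ and modulus character $|\cdot|_k^8$. For a unitary Hecke character $\xi$ of $k$ and an irreducible space $\sigma$ of automorphic forms on $\mathrm U(V_0)$, let $\mathcal I(\xi,\sigma,s)$ be the normalized induction of $\xi|\cdot|_k^s\otimes\sigma$. We need the following theorem of Jiang and Wu \cite[Theorem 3.1]{jw}; see also \cite{wu} and \cite[Theorem B.4]{liu}.

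\begin{thm}\label{thm:jw}
Let $\xi$ be conjugate self-dual. Suppose that an Eisenstein series attached to $\mathcal I(\xi,\sigma,s)$ has a pole at $s_0>0$. Then there is a skew-Hermitian space $W$ of dimension $\dim V_0+1-2s_0$ such that $\sigma$ is not orthogonal to the theta functions for $(\mathrm U(V_0),\mathrm U(W))$.
\end{thm}

Here the Weil representations are normalized by $\xi$. That is, in the mixed model for $(G,\mathrm U(W))$, the factor $\A_k^\times$ of the Levi subgroup acts on values at the origin by $\xi|\cdot|_k^{\dim W/2}$.

\begin{prop}\label{prop:residual}
Let $\eta$ be a holomorphic $3$-form on $Y'$. After shrinking $\Gamma'$, there is a sum of wedge products of holomorphic $1$-forms on $Y'$ with the same restriction to the boundary as $\eta$.
\end{prop}

\begin{proof}
Let $\mathsf K=\mathrm U(8)\times\mathrm U(1)$, and let $\p^+$ and $\p^-$ be the holomorphic and antiholomorphic tangent spaces of $\B$ at its fixed point. Extend $\eta$ by zero to the other components of the adelic quotient. It becomes a $\mathsf K$-map from $\bigwedge^3\p^+$ to the automorphic forms on $G$.

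\emph{Step 1: the constant term.} At a cusp we have Siegel coordinates $(\tau,u)\in\C\times\C^7$. The constant term of $\eta$ is its restriction to the boundary, a form $\sum c_{ijl}\,du_i\wedge du_j\wedge du_l$ with constant coefficients. A positive real number $a$ in the Levi subgroup acts by $(\tau,u)\mapsto(a^2\tau,au)$ and multiplies such a form by $|a|_k^{3/2}$. The normalized exponent is thus $3/2-4=-5/2$. It is negative, so $\eta$ is square integrable.

By Langlands's description of the discrete spectrum \cite{mw}, $\eta$ differs by a cusp form from a finite sum of residues of Eisenstein series at $s=5/2$. These belong to pairs $(\xi,\sigma)$ with $\xi$ conjugate self-dual. The constant terms of the residues for a given pair span a semisimple submodule of $\mathcal I(\xi,\sigma,-5/2)$. The shape of the constant term shows that, for each pair that contributes, $\sigma_\infty$ is a twist of $\bigwedge^3\C^7$ or of its dual.

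\emph{Step 2: $\sigma$ is a theta lift.} Theorem~\ref{thm:jw} gives a space $W$ of dimension $3$, say of signature $(p,3-p)$. By \cite{kv}, a representation of $\mathrm U(7)$ occurring in the Weil representation for $W$ has highest weight with equal entries in positions $p+1,\dots,p+4$. For the weight $(1,1,1,0,0,0,0)$ and its dual this forces $p=3$ or $p=0$. So $W$ is definite.

For an irreducible automorphic representation $\pi$ of $\mathrm U(W)$, the theta lift $\Theta_{V_0}(\pi)$ is semisimple, and hence zero or irreducible by Howe duality \cite{kv,gt,minguez}. The existence of the pole depends only on the isomorphism class of $\sigma$. So no irreducible subspace isomorphic to $\sigma$ is orthogonal to all of these lifts, and the lifts span the $\sigma$-isotypic space. We may therefore choose the decomposition in Step 1 so that each $\sigma$ equals some $\Theta_{V_0}(\pi)$.

\emph{Step 3: the constant term is that of a theta lift.} Let $v$ be a finite place. Then $\pi_v$ is a unitary representation of $\mathrm U(3)$ or $\GL_3$, so the exponents of its cuspidal support have absolute value at most $1$. By the theorem on cuspidal supports of theta lifts \cite{kudla,mvw,minguez}, every exponent of $\sigma_v$ is, up to sign, an exponent of $\pi_v$ or one of $1/2,3/2$. All of these are less than $5/2$.

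The local component of $\mathcal I(\xi,\sigma,-5/2)$ at $v$ therefore embeds in the dual of a standard module. By the Langlands classification it has a unique irreducible submodule. The same holds at infinity, where $\sigma_\infty$ is tempered. Consequently the constant terms of the residues form an irreducible module $J$, which lies in every nonzero submodule of $\mathcal I(\xi,\sigma,-5/2)$.

By Rallis's tower formula \cite{rallis}, the constant term of the theta kernel for $V$ is the theta kernel for $V_0$, applied to the value at the origin in the mixed model. So the constant terms of $\Theta_V(\pi)$ form a nonzero submodule of $\mathcal I(\xi,\sigma,-5/2)$, and they include $J$. The $(\xi,\sigma)$-component of the constant term of $\eta$ thus lifts to a $\mathsf K$-map $\bigwedge^3\p^+\to\Theta_V(\pi)$.

\emph{Step 4: the theta lift is a sum of wedge products.} Diagonalize $W=W_1\oplus W_2\oplus W_3$, so that the Weil representation becomes a tensor product of three factors. We use the Fock model \cite{kv}, and restrict to $\mathrm{SU}(8,1)$, which is transitive on $\B$. The Fock space of $W_j$ is a polynomial ring in variables $z_{1j},\dots,z_{8j},w_j$. For a sign determined by that of $W$, the $z_{ij}$ span a copy of $\p^\pm$ that is killed by $\p^\mp$.

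The representation $\pi_\infty$ corresponding to $\sigma_\infty$ is the character by which $\mathrm U(3)$ acts on the $3\times3$ minors of the matrix $(z_{ij})$. Its isotypic space is generated from these minors by $\p^\pm$, and the minors span a copy of $\bigwedge^3\p^\pm$. The action of the centre of $\mathsf K$ shows that a copy of $\bigwedge^3\p^+$ in this space must be the span of the minors, and that the sign is $+$.

The theta series formed from the $j$th column of $(z_{ij})$ are then holomorphic $1$-forms, and the minors are the components of the wedge product of the three columns. The integral over $\mathrm U(W)(\Q)\backslash\mathrm U(W)(\A)$ is a finite sum, and each Schwartz function on the finite adeles is a finite sum of products. Hence each lift found in Step 3 is, on $\B$, a sum of wedge products of holomorphic $1$-forms for a congruence subgroup. These extend over the boundary by \cite{pomm}.
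\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a33}]
Let $\eta$ be the $\Gamma$-invariant form on $Y'$ corresponding to a holomorphic $3$-form on $\AAA_3(3)$. Choose $\Gamma'$ and a sum $\eta'$ of wedge products as in Proposition~\ref{prop:residual}, keeping $\Gamma'$ normal in $\Gamma$.

The images of the boundary components in the Albanese variety of $Y'$, translated to the origin, generate an abelian subvariety $A$ isogenous to a power of $E_k$. By Poincar\'e reducibility there is a homomorphism from the Albanese variety to $A$ that is an isogeny on $A$. So each holomorphic $1$-form on $Y'$ has the same boundary values as one pulled back from $A$. Making this replacement in $\eta'$, we may assume that $\eta'$ comes from $E_k^3$.

Averaging over $\Gamma/\Gamma'$, we may also assume that $\eta'$ is $\Gamma$-invariant. By Proposition~\ref{prop:ball}, $\eta-\eta'$ then corresponds to a holomorphic form on $\AAA_3(3)$. It is zero by Lemma~\ref{lem:boundary}. Thus $\eta$ comes from $E_k^3$. So does the original form, as we see by taking the trace to $\Gamma\backslash\B$ and restricting to a section of $\AAA_3(3)\times\mathbb P^2\to\AAA_3(3)$.
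\end{proof}

\section{Surfaces of small geometric genus}\label{sec:small}

We return to the setting of \cite{logan}. In parts (4) and (5) of Theorem~\ref{thm:main} the field has narrow class number $1$, and the surface $X$ whose level is the conductor of $E'$ has geometric genus $1$. The curve $E'$ is modular \cite{FLS}, so its newform $f$ spans $H^{2,0}(X)$. By Proposition~\ref{prop:descent} we need only show that $\omega_f$ comes from $A=A_{E'}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts (4) and (5)]
In case (4), the correspondence of \cite[Theorem 1.2]{logan} is injective on $T_{E'}$. It therefore takes the $2$-form of the Kummer surface to a nonzero multiple of $\omega_f$.

In case (5), $X$ has $q=0$ and $p_g=1$ and is not of general type. Its minimal model is either a K3 surface or a genus-$1$ fibration over $\mathbb P^1$ whose Jacobian is a K3 surface. In both cases $X$ dominates a K3 surface $S$ over a number field, and the rational transcendental lattice $T(S)$ is identified with $T_f$.

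The Mumford-Tate conjecture holds for $H^2(A\times S)$ \cite{commelin}. In particular $T(S)\otimes\Q_\ell$ is semisimple. By (a) of Section~\ref{sec:verify} it then has a nonzero map to $H^2(A,\Q_\ell)$ commuting with an open subgroup of the Galois group. A second application of \cite{commelin} gives a nonzero Hodge homomorphism $T(S)\to H^2(A,\Q)$. Its image is the transcendental part $T(A)$.

Either the two factors of $A$ have complex multiplication by the same field, or neither has complex multiplication. So the Hodge endomorphisms of $T(A)$ form an imaginary quadratic field or $\Q$. The two intersection forms on $T(S)\cong T(A)$ therefore differ by a positive rational factor. An isogeny of degree $n$ scales the intersection form of an abelian surface by $n$, and every $n$ occurs. Hence $T(S)$ is Hodge isometric to the rational transcendental lattice of the Kummer surface of an abelian surface isogenous to $A$. A rational Hodge isometry between the transcendental lattices of K3 surfaces of Picard number at least $11$ is algebraic \cite{mukai}. So the $2$-form of $S$, and with it $\omega_f$, comes from $A$.
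\end{proof}

Finally we justify the use of all components in Conjecture~\ref{conj:oh}.

\begin{prop}\label{prop:counter}
Let $K=\Q(\sqrt7)$, and let $E$ be the quadratic twist of the elliptic curve $X_0(49)$ by $21+8\sqrt7$. Then $E$ has conductor $(1)$. No correspondence from $\Kum(E)$ to a smooth projective model of $\SL_2(\OO_K)\backslash\HH^2$ is injective on $T_E$.
\end{prop}

\begin{proof}
The curve $X_0(49)$ has discriminant $-7^3$ and integral $j$-invariant. The element $21+8\sqrt7$ is the product of $\sqrt7$ and the unit $8+3\sqrt7$, and it is congruent to $1$ modulo $4$. So the twist is unramified at all finite places other than $(\sqrt7)$. At that place it changes the valuation of the discriminant from $6$ to $12$. Since the residue characteristic exceeds $3$, the curve $E$ has good reduction there too.

On the other hand, the surface $\SL_2(\OO_K)\backslash\HH^2$ of discriminant $28$ is rational \cite[Chapter VII]{vdg}. It has no holomorphic $2$-form, so every Hodge homomorphism from $T_E$ to its second cohomology is zero.
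\end{proof}

\begin{thebibliography}{99}

\bibitem{as} M. Artebani and A. Sarti. Non-symplectic automorphisms of order 3 on K3 surfaces. \emph{Math. Ann.} 342 (2008).

\bibitem{bmm} N. Bergeron, J. Millson, and C. M{\oe}glin. The Hodge conjecture and arithmetic quotients of complex balls. \emph{Acta Math.} 216 (2016).

\bibitem{borel} A. Borel. Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem. \emph{J. Differential Geom.} 6 (1972).

\bibitem{bl} J.-L. Brylinski and J.-P. Labesse. Cohomologie d'intersection et fonctions $L$ de certaines vari\'et\'es de Shimura. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 17 (1984).

\bibitem{commelin} J. Commelin. The Mumford-Tate conjecture for the product of an abelian surface and a K3 surface. \emph{Doc. Math.} 21 (2016).

\bibitem{freitag79} E. Freitag. Ein Verschwindungssatz f\"ur automorphe Formen zur Siegelschen Modulgruppe. \emph{Math. Z.} 165 (1979).

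\bibitem{freitag} E. Freitag. \emph{Singular modular forms and theta relations}. Lecture Notes in Math. 1487, Springer, 1991.

\bibitem{FLS} N. Freitas, B. V. Le Hung, and S. Siksek. Elliptic curves over real quadratic fields are modular. \emph{Invent. Math.} 201 (2015).

\bibitem{gt} W. T. Gan and S. Takeda. A proof of the Howe duality conjecture. \emph{J. Amer. Math. Soc.} 29 (2016).

\bibitem{vgn} B. van Geemen and N. O. Nygaard. On the geometry and arithmetic of some Siegel modular threefolds. \emph{J. Number Theory} 53 (1995).

\bibitem{vdg} G. van der Geer. \emph{Hilbert modular surfaces}. Springer, 1988.

\bibitem{hamahata} Y. Hamahata. Hilbert modular surfaces with $p_g\le1$. \emph{Math. Nachr.} 173 (1995).

\bibitem{hw} B. Hunt and S. H. Weintraub. Janus-like algebraic varieties. \emph{J. Differential Geom.} 39 (1994).

\bibitem{igusa} J. Igusa. On Siegel modular forms of genus two (II). \emph{Amer. J. Math.} 86 (1964).

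\bibitem{jw} D. Jiang and C. Wu. On $(\chi,b)$-factors of cuspidal automorphic representations of unitary groups I. \emph{J. Number Theory} 161 (2016).

\bibitem{kahn} B. Kahn. The fullness conjectures for products of elliptic curves. \emph{J. Reine Angew. Math.} 819 (2025).

\bibitem{kv} M. Kashiwara and M. Vergne. On the Segal-Shale-Weil representations and harmonic polynomials. \emph{Invent. Math.} 44 (1978).

\bibitem{kondo} S. Kond\=o. The moduli space of curves of genus 4 and Deligne-Mostow's complex reflection groups. In \emph{Algebraic geometry 2000, Azumino}, Adv. Stud. Pure Math. 36, 2002.

\bibitem{kudla} S. S. Kudla. On the local theta-correspondence. \emph{Invent. Math.} 83 (1986).

\bibitem{liu} Y. Liu. Fourier-Jacobi cycles and arithmetic relative trace formula. \emph{Camb. J. Math.} 9 (2021).

\bibitem{logan} A. Logan. Rings of Hilbert modular forms, computations on Hilbert modular surfaces, and the Oda-Hamahata conjecture. arXiv:2411.08269, 2024.

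\bibitem{minguez} A. M\'inguez. Correspondance de Howe explicite: paires duales de type II. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 41 (2008).

\bibitem{mvw} C. M{\oe}glin, M.-F. Vign\'eras, and J.-L. Waldspurger. \emph{Correspondances de Howe sur un corps $p$-adique}. Lecture Notes in Math. 1291, Springer, 1987.

\bibitem{mw} C. M{\oe}glin and J.-L. Waldspurger. \emph{Spectral decomposition and Eisenstein series}. Cambridge Univ. Press, 1995.

\bibitem{mukai} S. Mukai. On the moduli space of bundles on K3 surfaces I. In \emph{Vector bundles on algebraic varieties (Bombay, 1984)}, Oxford Univ. Press, 1987.

\bibitem{nori} M. V. Nori. Cycles on the generic abelian threefold. \emph{Proc. Indian Acad. Sci. Math. Sci.} 99 (1989).

\bibitem{oda} T. Oda. \emph{Periods of Hilbert modular surfaces}. Progr. Math. 19, Birkh\"auser, 1982.

\bibitem{oy} T. Okazaki and T. Yamauchi. On some Siegel threefold related to the tangent cone of the Fermat quartic surface. arXiv:1310.1662, 2013.

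\bibitem{openai} OpenAI. The rational Hodge conjecture for CM abelian varieties; The rational Hodge conjecture for products of K3 surfaces. Preprints, \texttt{github.com/openai/math}, 2026.

\bibitem{pomm} K. Pommerening. Die Fortsetzbarkeit von Differentialformen auf arithmetischen Quotienten von hermiteschen symmetrischen R\"aumen. \emph{J. Reine Angew. Math.} 356 (1985).

\bibitem{rallis} S. Rallis. On the Howe duality conjecture. \emph{Compositio Math.} 51 (1984).

\bibitem{shimura} G. Shimura. On elliptic curves with complex multiplication as factors of the Jacobians of modular function fields. \emph{Nagoya Math. J.} 43 (1971).

\bibitem{sk} T. Shioda and T. Katsura. On Fermat varieties. \emph{T\^ohoku Math. J.} 31 (1979).

\bibitem{weissauer} R. Weissauer. Vektorwertige Siegelsche Modulformen kleinen Gewichtes. \emph{J. Reine Angew. Math.} 343 (1983).

\bibitem{wu} C. Wu. Poles of Eisenstein series and theta lifts for unitary groups. arXiv:2104.11954, 2021.

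\end{thebibliography}

\end{document}
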